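\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{fsi}{Fefferman-Stein inequalities on the line}
\newtheorem*{umd}{Two theorems on UMD lattices}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}

\begin{document}

\title{A short proof of the dimension free Fefferman-Stein inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy-Littlewood maximal operator; dimension free bounds; vector-valued estimates; UMD Banach lattice; Fourier series}
\subjclass[2020]{42B25; 46B42}

\begin{abstract}
Deleaval and Kriegler proved that the Hardy-Littlewood maximal operator is bounded on $L^p(\R^d;\ell^q)$ uniformly in $d$, for all $1<p,q<+\infty$, and that $\ell^q$ may be replaced by any UMD Banach lattice. We give a short proof of both results by expanding the ball averages in a Fourier series in the logarithm of the radius. The only maximal inequality we use is the one on the real line.
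\end{abstract}

\maketitle

\section{Introduction and statement of the results}

In 1982, Stein \cite{St82} announced that, for each $p>1$, the $L^p(\R^d)$ norm of the centered maximal operator
\[
\M f(x)=\sup_{r>0}\frac{1}{|B(x,r)|}\int_{B(x,r)}|f(y)|dy, \quad x\in\R^d,
\]
stays bounded as $d$ grows. Here $B(x,r)$ is the Euclidean ball of center $x$ and radius $r$. The details appeared in his paper with Str\"omberg \cite{SS}, and the later developments are surveyed in \cite{DGM}.

A decade earlier, Fefferman and Stein \cite{FS} had extended the maximal theorem to sequences of functions, with a constant depending on $d$. We shall need their result for $d=1$ only.

\begin{fsi}
For all $1<p,q<+\infty$, the operator $(f_n)_{n\geqslant1}\mapsto(\M f_n)_{n\geqslant1}$ is bounded on $L^p(\R;\ell^q)$.
\end{fsi}

Deleaval and Kriegler \cite{DK} obtained the following common extension of these two theorems. Our purpose is to give it a simpler proof.

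\begin{thm}\label{thm-lq}
Given $1<p,q<+\infty$, there is a constant $C(p,q)$ such that, for every $d\geqslant1$ and every $(f_n)_{n\geqslant1}\in L^p(\R^d;\ell^q)$,
\[
\biggl\|\Bigl(\sum_{n=1}^{+\infty}|\M f_n|^q\Bigr)^{\frac1q}\biggr\|_{L^p(\R^d)}\leqslant C(p,q)\biggl\|\Bigl(\sum_{n=1}^{+\infty}|f_n|^q\Bigr)^{\frac1q}\biggr\|_{L^p(\R^d)}.
\]
\end{thm}

The same argument yields their more general result on lattices. Recall that a Banach space $Y$ is UMD when the Hilbert transform is bounded on $L^2(\R;Y)$. If $Y$ is a lattice of functions on a measure space $(\Omega,\mu)$, we view a $Y$-valued function as a function $f(x,\omega)$ on $\R^d\times\Omega$, and $\M$ acts in the variable $x$.

\begin{thm}\label{thm-umd}
Given $1<p<+\infty$ and a UMD Banach lattice $Y$ of measurable functions on $(\Omega,\mu)$, there is a constant $C(p,Y)$ such that, for every $d\geqslant1$ and every $f\in L^p(\R^d;Y)$,
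\[
\|\M f\|_{L^p(\R^d;Y)}\leqslant C(p,Y)\|f\|_{L^p(\R^d;Y)}.
\]
\end{thm}

These are Theorems 1 and 3 of \cite{DK}, where they are also applied to Grushin operators. The original proof first establishes a vector-valued spherical maximal theorem by the method of Rubio de Francia \cite{RdF1}. This takes a dyadic decomposition of the multiplier, the decay of Bessel functions, and a pointwise estimate for the kernel of each piece. The result is then carried to higher dimensions by integrating weighted maximal operators over the orthogonal group. Kwa\'snicki \cite{Kw} has recently given a concise account of this second step. The same route is followed by Kucharski and Kwa\'snicki \cite{KK} for generalized spherical means, and is adapted to the Heisenberg group by Ganguly and Ghosh \cite{GG}.

We work directly with balls in $\R^d$, and we neither use nor reprove the spherical theorem. Let $A_tf(x)$ be the average of $f$ over $B(x,e^t)$. We expand $t\mapsto A_tf(x)$ in a Fourier series on an interval of length one. Each coefficient is an integral in $t$, so it is dominated by an average of one-dimensional maximal functions, \emph{with a constant depending neither on $d$ nor on the frequency}. In $L^2$, integration by parts shows that the coefficients decay like any prescribed power of the frequency once $d$ is large. Interpolation between these two bounds makes the series summable. No kernel has to be estimated.

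The ingredients have a long history. Interpolating between integrals and derivatives in the parameter, the latter being controlled by square functions, is Stein's scheme for semigroups \cite[Chapter III]{St70} and spherical means \cite{St76}. Here a Fourier series takes the place of his analytic families. Fourier analysis in the logarithm of the radius, in the form of the Mellin transform, was applied to maximal functions by Cowling and Mauceri \cite{CM}. Proposition \ref{rot} is the Calder\'on-Zygmund method of rotations, used for maximal functions in high dimensions in \cite{SS}. Formula \eqref{mix} goes back to Schoenberg \cite{Sch}, and is all that remains of Stein's descent to a fixed dimension. Finally, the idea of reaching UMD lattices through the interpolation theorem of \cite{RdF2} is taken from \cite{DK}.

Section \ref{sec-prelim} contains two preliminary estimates for the averages $A_t$. We apply them to the Fourier coefficients in Section \ref{sec-fourier}. Theorems \ref{thm-lq} and \ref{thm-umd} are deduced in Sections \ref{sec-lq} and \ref{sec-umd}.

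\section{Preliminary results}\label{sec-prelim}

By a \emph{function space} we mean a reflexive Banach function space $X$ of complex functions on a $\sigma$-finite measure space $(\Omega,\mu)$. For Theorem \ref{thm-lq}, only $X=\ell^q$ and $X=\mathbb C$ are needed. For $1<p<+\infty$, the space $L^p(\R^d;X)$ consists of the measurable functions $f(x,\omega)$ with finite mixed norm. Monotone convergence and Minkowski's integral inequality hold for this norm, and $f(\cdot,\omega)$ is locally integrable for almost every $\omega$. All our operators act in $x$, with $\omega$ fixed. We denote by $K(p,X)$ the norm of $\M$ on $L^p(\R;X)$.

Let $B$ be the unit ball of $\R^d$, and let $\sigma$ denote the uniform probability measure on a unit sphere. For $f\in L^1_{\mathrm{loc}}(\R^d)$, $t\in\R$ and $\theta\in S^{d-1}$, we set
\begin{gather*}
A_tf(x)=\frac1{|B|}\int_Bf(x-e^ty)dy,\\
\N_\theta f(x)=\sup_{r>0}\frac1r\int_0^r|f(x-u\theta)|du,\qquad \N f(x)=\int_{S^{d-1}}\N_\theta f(x)d\sigma(\theta).
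\end{gather*}
Thus $\M f=\sup_tA_t|f|$, and $t\mapsto A_tf(x)$ is continuous for every $x$.

Comparing $A_t$ with $\N$ costs a factor $d$. This loss disappears if we first integrate in $t$.

\begin{pr}\label{rot}
Let $d\geqslant1$. For every function space $X$ and $1<p<+\infty$, we have
\begin{equation}\label{N}
\|\N f\|_{L^p(\R^d;X)}\leqslant2K(p,X)\|f\|_{L^p(\R^d;X)}.
\end{equation}
Moreover, for $f\in L^1_{\mathrm{loc}}(\R^d)$, $x\in\R^d$ and $s\in\R$,
\begin{equation}\label{mean}
\M f(x)\leqslant d\,\N f(x)\qquad\text{and}\qquad\int_{-1/2}^{1/2}|A_{s+t}f(x)|dt\leqslant e\,\N f(x).
\end{equation}
\end{pr}

\begin{proof}
On each line parallel to $\theta$, the operator $\N_\theta$ is at most twice the one-dimensional maximal operator. By Fubini's theorem, its norm on $L^p(\R^d;X)$ is at most $2K(p,X)$, and Minkowski's inequality gives \eqref{N}.

In polar coordinates, the average of $|f|$ over $B(x,r)$ is
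\[
\int_{S^{d-1}}\frac d{r^d}\int_0^r|f(x-u\theta)|u^{d-1}du\,d\sigma(\theta)\leqslant d\,\N f(x).
\]
Finally, for $y\neq0$, put $\theta=y/|y|$ and $a=e^{s-1/2}|y|$. Then
\[
\int_{-1/2}^{1/2}|f(x-e^{s+t}y)|dt=\int_a^{ea}|f(x-u\theta)|\frac{du}u\leqslant e\,\N_\theta f(x),
\]
and we average over $y\in B$.
\end{proof}

The second estimate measures the smoothness of $t\mapsto A_tf$. For $j\geqslant1$ and $f$ in the Schwartz class $\mathcal S(\R^d)$, consider the square function
\[
g_jf(x)=\Bigl(\int_\R|\partial_t^jA_tf(x)|^2dt\Bigr)^{\frac12}.
\]

\begin{pr}\label{square}
Let $1\leqslant j\leqslant k$ be integers and let $d\geqslant2k+3$. For $f\in\mathcal S(\R^d)$, we have
\[
\|g_jf\|_{L^2(\R^d)}\leqslant C(k)\|f\|_{L^2(\R^d)},
\]
where $C(k)$ depends on $k$ only.
\end{pr}

\begin{proof}
Write $D=\rho\frac d{d\rho}$, and let $\|\cdot\|_*$ be the norm of $L^2(\,]0,+\infty[\,,d\rho/\rho)$. The operator $A_t$ has the multiplier $m(e^t|\xi|)$, where $m(\rho)=|B|^{-1}\int_Be^{-i\rho y_1}dy$. Hence $\partial_t^jA_t$ has the multiplier $(D^jm)(e^t|\xi|)$, and Plancherel's theorem gives
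\[
\|g_jf\|_{L^2(\R^d)}=\|D^jm\|_*\,\|f\|_{L^2(\R^d)}.
\]

Let $y'$ be the vector of the first $2k+3$ coordinates of $y$. By rotation invariance, we may replace $y_1$ in the definition of $m$ by $\langle y',v\rangle$, for any $v\in S^{2k+2}$, and then average over $v$. A coordinate of a uniform point of $S^{2k+2}$ has the density $w(u)=c_k(1-u^2)^k$ on $[-1,1]$. Therefore
\begin{equation}\label{mix}
m(\rho)=\frac1{|B|}\int_B\widehat w(\rho|y'|)dy,\qquad\text{where}\quad\widehat w(\rho)=\int_{-1}^1w(u)e^{-i\rho u}du.
\end{equation}
Dilations commute with $D$ and preserve $\|\cdot\|_*$, so that $\|D^jm\|_*\leqslant\|D^j\widehat w\|_*$ by Minkowski's inequality.

The right-hand side does not involve $d$, and we only have to see that it is finite. Near $0$, we have $D^j\widehat w(\rho)=O(\rho)$, because $\widehat w$ is smooth and $j\geqslant1$. Since $w$ vanishes to order $k$ at $\pm1$, integration by parts shows that $D^j\widehat w$ is the Fourier transform of the bounded function $(-\frac d{du}u)^jw$ on $[-1,1]$. Thus $D^j\widehat w\in L^2(\R)$, which settles the range $\rho\geqslant1$.
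\end{proof}

\section{Fourier series in the radius}\label{sec-fourier}

Fix once and for all a smooth function $\chi$, compactly supported in $]-\frac12,\frac12[$, with $0\leqslant\chi\leqslant1$ and $\chi(0)=1$. For $l\in\mathbb Z$, $s\in\R$ and $f\in L^1_{\mathrm{loc}}(\R^d)$, we define
\[
T_{l,s}f(x)=\int_{-1/2}^{1/2}\chi(t)A_{s+t}f(x)e^{-2\pi ilt}dt,\qquad M_lf(x)=\sup_{s\in\R}|T_{l,s}f(x)|.
\]
The numbers $T_{l,s}f(x)$ are the Fourier coefficients of $t\mapsto\chi(t)A_{s+t}f(x)$, which extends to a continuous periodic function. By Fej\'er's theorem, its value $A_sf(x)$ at $t=0$ is at most the sum of their moduli. Applying this to $|f|$, we get
\begin{equation}\label{ptw}
\M f(x)\leqslant\sum_{l\in\mathbb Z}M_l|f|(x),\quad x\in\R^d.
\end{equation}
On the other hand, the second inequality in \eqref{mean} gives
\begin{equation}\label{unif}
M_lf(x)\leqslant e\,\N f(x),\quad x\in\R^d,\ l\in\mathbb Z.
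\end{equation}
The decay in $l$ comes from $L^2$.

\begin{pr}\label{decay}
Let $k\geqslant1$ be an integer and let $d\geqslant2k+3$. For $l\in\mathbb Z$ and $f\in L^2(\R^d)$, we have
\[
\|M_lf\|_{L^2(\R^d)}\leqslant\frac{C(k)}{(1+|l|)^k}\|f\|_{L^2(\R^d)},
\]
where $C(k)$ depends on $k$ only.
\end{pr}

\begin{proof}
By \eqref{N}, \eqref{unif} and the scalar maximal theorem on the line, $\N$ and $M_l$ are bounded on $L^2(\R^d)$ by absolute constants. This covers $l=0$. As $M_l$ is sublinear, it also allows us to assume that $f\in\mathcal S(\R^d)$. For $l\neq0$, we integrate by parts $k$ times and use Leibniz's rule:
\[
|l|^k|T_{l,s}f(x)|\leqslant C(k)\sum_{j=0}^k\int_{-1/2}^{1/2}|\partial_t^jA_{s+t}f(x)|dt.
\]
The term $j=0$ is at most $e\,\N f(x)$ by \eqref{mean}. For $j\geqslant1$, the $j$th term is at most $g_jf(x)$ by the Cauchy-Schwarz inequality. These bounds do not depend on $s$, and Proposition \ref{square} concludes the proof.
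\end{proof}

\section{Proof of Theorem \ref{thm-lq}}\label{sec-lq}

It remains to interpolate. Let $H=L^2(\Omega,\mu)$, let $Z$ be a function space on $(\Omega,\mu)$, and suppose that
\begin{equation}\label{exp}
0<\eta<1,\qquad1<p,p_0<+\infty,\qquad\frac1p=\frac{1-\eta}{p_0}+\frac\eta2.
\end{equation}
We use the Riesz-Thorin theorem in its vector-valued form \cite[Theorems 4.1.2 and 5.1.2]{BL}: a linear operator of norm at most $a_0$ on $L^{p_0}(\R^d;Z)$ and at most $a_1$ on $L^2(\R^d;H)$ has norm at most $a_0^{1-\eta}a_1^\eta$ on $L^p(\R^d;[Z,H]_\eta)$. The brackets denote complex interpolation. We state the next lemma so that it serves for both theorems.

\begin{lem}\label{interp}
Assume \eqref{exp}, and let $Y,Z$ be function spaces such that $Y=[Z,H]_\eta$, with equivalent norms. If $K(p,Y)$ and $K(p_0,Z)$ are finite, then $\M$ is bounded on $L^p(\R^d;Y)$ uniformly in $d$.
\end{lem}

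\begin{proof}
Fix an integer $k>1/\eta$. For $d<2k+3$, Proposition \ref{rot} gives the bound $2(2k+3)K(p,Y)$. Let now $d\geqslant2k+3$, $f\in L^p(\R^d;Y)$ and $l\in\mathbb Z$.

Given a finite set $S\subset\R$, choose a measurable function $s(x,\omega)$ with values in $S$ at which $\max_{s\in S}|T_{l,s}f(x,\omega)|$ is attained. The operator
\[
Th(x,\omega)=T_{l,s(x,\omega)}h(x,\omega)
\]
is linear, and $|Th|\leqslant M_lh$. By \eqref{unif} and \eqref{N}, its norm on $L^{p_0}(\R^d;Z)$ is at most $2eK(p_0,Z)$. By Proposition \ref{decay} and Fubini's theorem, its norm on $L^2(\R^d;H)$ is at most $C(k)(1+|l|)^{-k}$. Interpolation yields
\[
\Bigl\|\max_{s\in S}|T_{l,s}f|\Bigr\|_{L^p(\R^d;Y)}=\|Tf\|_{L^p(\R^d;Y)}\leqslant\frac C{(1+|l|)^{k\eta}}\|f\|_{L^p(\R^d;Y)},
\]
with $C$ independent of $d$, $l$, $S$ and $f$. Since $T_{l,s}f$ is continuous in $s$, letting $S$ increase to $\mathbb Q$ gives the same bound for $M_lf$. We apply it to $|f|$ and deduce from \eqref{ptw} that
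\[
\|\M f\|_{L^p(\R^d;Y)}\leqslant C\sum_{l\in\mathbb Z}\frac1{(1+|l|)^{k\eta}}\,\|f\|_{L^p(\R^d;Y)}.
\]
The series converges because $k\eta>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lq}]
Choose $\eta>0$ so small that $\frac\eta2<\frac1p,\frac1q<1-\frac\eta2$. The relations
\[
\frac1p=\frac{1-\eta}{p_0}+\frac\eta2,\qquad\frac1q=\frac{1-\eta}{q_0}+\frac\eta2
\]
then define exponents $1<p_0,q_0<+\infty$, and $\ell^q=[\ell^{q_0},\ell^2]_\eta$. Both $K(p,\ell^q)$ and $K(p_0,\ell^{q_0})$ are finite by the Fefferman-Stein inequalities on the line, so Lemma \ref{interp} applies.
\end{proof}

\section{Proof of Theorem \ref{thm-umd}}\label{sec-umd}

A UMD lattice is reflexive, hence order continuous. Any $f\in L^p(\R^d;Y)$ takes its values, almost everywhere, in a separable closed sublattice, so there is no loss in assuming $\mu$ to be $\sigma$-finite (see \cite[Theorem 1.b.14]{LT}). After complexification if necessary, $Y$ is a function space in the sense of Section \ref{sec-prelim}.

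The hypotheses of Lemma \ref{interp} are supplied by two classical results, neither of which involves the dimension. The first is due to Bourgain \cite{Bou} and Rubio de Francia \cite{RdF2}, see also \cite{GMT}. The second is the Corollary on page 216 of \cite{RdF2}.

\begin{umd}
Let $X$ be a UMD function space on $(\Omega,\mu)$, and let $H=L^2(\Omega,\mu)$.
\begin{enumerate}
\item[(a)] For every $1<p<+\infty$, the constant $K(p,X)$ is finite.
\item[(b)] There are a UMD function space $Z_0$ on $(\Omega,\mu)$ and $0<\eta_0<1$ such that $X=[Z_0,H]_{\eta_0}$, with equivalent norms.
\end{enumerate}
\end{umd}

\begin{proof}[Proof of Theorem \ref{thm-umd}]
Write $Y=[Z_0,H]_{\eta_0}$ as in (b). Choose $0<\eta<\eta_0$ with $\frac\eta2<\frac1p<1-\frac\eta2$, so that \eqref{exp} defines an exponent $1<p_0<+\infty$. Put
\[
Z=[Z_0,H]_\alpha,\qquad\alpha=\frac{\eta_0-\eta}{1-\eta}.
\]
Then $Z$ is a Banach function space, and it is UMD because the bounds for the Hilbert transform interpolate. Since $(1-\eta)\alpha+\eta=\eta_0$, the reiteration theorem \cite[Theorem 4.6.1]{BL} gives $Y=[Z,H]_\eta$. By (a), both $K(p,Y)$ and $K(p_0,Z)$ are finite, and Lemma \ref{interp} completes the proof.
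\end{proof}

\end{document}
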